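\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Buchi}{\mathsf{B}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\pow}{\mathrm{pow}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Only $\omega$-regular conditions stay finite-memory determined\\ under Boolean combination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the B\"uchi--Landweber theorem, games on finite graphs with $\omega$-regular winning conditions are finite-memory (FM) determined, and such conditions can be combined freely. Many non-regular conditions are FM determined too, so one may hope for a larger class with both properties. We prove that there is none: a condition over finitely many colors is $\omega$-regular if and only if all Boolean combinations of copies of it and of B\"uchi conditions are FM determined on finite graphs. Nothing is assumed about the condition. The proof rests on an amortized notion of fooling set for infinite words. We also show that the statement fails without negation, without B\"uchi conditions, or with a single copy. For conditions with a neutral color we find the exact limit: one non-regular condition can be compatible with all $\omega$-regular ones, but no two non-regular conditions are compatible with each other.
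\end{abstract}

\section{Introduction}

\head{Games and controllers.} A reactive system and its environment are commonly modeled as two players moving a token on a finite colored graph. The specification is a set of infinite color sequences, the \emph{winning condition}. A winning strategy for the system is a controller, and it can be built if it has finitely many states. A condition is \emph{finite-memory (FM) determined} if on every finite graph one of the players has a winning strategy of this kind. B\"uchi and Landweber~\cite{BL} proved that all $\omega$-regular conditions are FM determined.

\head{Combining conditions.} Specifications are assembled from parts. This is harmless for $\omega$-regular conditions, which are closed under Boolean operations. Other conditions, such as mean-payoff, are FM determined on their own and lose the property in combination.

Le Roux, Pauly and Randour~\cite{LPR} asked what separates the conditions that keep FM determinacy in combination from those that lose it. They proved a general preservation theorem, which starts from a class of conditions that is closed under Boolean combination and FM determined in a strong sense. The classes they exhibit are either $\omega$-regular, or consist of one condition, its complement and the two trivial conditions. This leaves a basic question open. Is there a class, larger than the $\omega$-regular one, whose members can be combined freely?

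\head{Our contribution.} The answer is no. We prove the following converse of the B\"uchi--Landweber theorem (Theorem~\ref{thm:main}).
\begin{quote}
\emph{A condition $W$ over finitely many colors is $\omega$-regular if and only if every Boolean combination of copies of $W$ and of B\"uchi conditions is FM determined on finite graphs.}
\end{quote}
Copies of $W$ read separate components of the colors, like the dimensions of a multi-dimension energy game. Five copies suffice. The condition $W$ is arbitrary: it need not be Borel or prefix-independent, and it need not have a neutral color. It follows that the $\omega$-regular conditions form the largest FM determined class that contains the B\"uchi condition and is closed under Boolean combination and recoloring. Likewise, no logic with Boolean connectives that properly extends monadic second-order logic (MSO) over $\omega$ enjoys finite-state solutions to Church's problem.

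\head{Discussion.} For conditions of low topological complexity, the result follows from a well-known game in which one player must translate $W$ into a parity condition. That argument cannot work in general. We construct a non-regular Borel condition all of whose Boolean combinations with $\omega$-regular conditions are FM determined (Theorem~\ref{thm:one}). So $W$ has to be played against itself.

The difficulty is then that a player can usually win by copying the opponent, which takes no memory. We rule this out with the formula
\[(W\wedge W)\leftrightarrow(W\vee W\vee W).\]
Whoever wins this game must express a conjunction as a disjunction. We attach to each condition a \emph{capacity}, which is multiplicative under conjunction and subadditive under disjunction. A finite-state winner forces the capacity of $W$ to be bounded, and then the translation game does apply.

\head{Related work.} Gimbert and Zielonka~\cite{GZ} characterized memoryless determinacy on finite graphs. Bouyer et al.~\cite{BLORV} extended this to memory structures that do not depend on the graph, and Kozachinskiy~\cite{Koz} lifted sublinear memory bounds from one-player to two-player games. Our hypothesis allows memory that depends on the graph in an arbitrary way.

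Two earlier results single out the $\omega$-regular languages in a similar spirit. Extending work of Colcombet and Niwi\'nski~\cite{CN}, Bouyer, Randour and Vandenhove~\cite{BRV} showed that a condition is $\omega$-regular iff both players can play optimally with a fixed chromatic memory structure on all \emph{infinite} graphs. Infinite graphs are essential there, as energy conditions show. Boja\'nczyk et al.~\cite{BKSZ} showed that adding to MSO any non-regular language with a neutral letter makes it undecidable. They rely on quantification, whereas we have only Boolean connectives. Positive results on unions of conditions, over arbitrary graphs, appear in~\cite{CO,Sun}.

We use several classical ideas: Wadge games~\cite{Wadge} and their finite-state version~\cite{Wagner}, fooling sets from communication complexity~\cite{KN}, amortization over products as in Shannon capacity~\cite{Shannon}, and the McNaughton--Zielonka recursion~\cite{McN,Zie}.

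\head{Outline.} Sect.~\ref{sec:prelim} gives definitions and an example. Sect.~\ref{sec:main} proves the main theorem, and Sect.~\ref{sec:app} draws consequences. Sect.~\ref{sec:req} examines its hypotheses. Sect.~\ref{sec:neutral} determines how many non-regular conditions can be combined when there is a neutral color.

\section{Preliminaries and example}
\label{sec:prelim}

\subsection{Definitions}

All sets of colors are finite. An \emph{arena} over $C$ is a finite directed graph without dead ends, whose vertices are colored by $C$ and divided between Player~1 and Player~2. From an initial vertex, the owner of the current vertex repeatedly chooses a successor. The resulting infinite path is a \emph{play}. A \emph{condition} is a set $W\subseteq C^\omega$. Player~1 wins the plays whose color sequence is in $W$, and Player~2 wins the others. We write $\neg W$ for $C^\omega\setminus W$. The condition is \emph{prefix-independent} if $cx\in W\iff x\in W$ for all $c\in C$ and $x\in C^\omega$.

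A strategy is \emph{finite-memory} if it is computed by a finite Moore machine reading the vertices of the play. Restricting the machine to read colors, as in~\cite{LPR}, does not affect the existence of an FM winning strategy~\cite{LR}.

\begin{definition}
A condition is \emph{FM determined} if, in every arena and from every vertex, one of the players has an FM winning strategy.
\end{definition}

A \emph{recoloring} of $W\subseteq C^\omega$ is its inverse image under a map $C'\to C$, applied letter by letter. Recolorings of FM determined conditions are FM determined, since the map can be applied to the arena.

\begin{definition}[Boolean combination]
Let $X_i\subseteq A_i^\omega$ for $1\le i\le k$, and let $\varphi$ be a propositional formula with $k$ variables. The condition $\varphi(X_1,\dots,X_k)$ has colors $A_1\times\dots\times A_k$. We view a sequence of such colors as a tuple $(x_1,\dots,x_k)$ of \emph{tracks}. It belongs to the condition iff $\varphi(x_1\in X_1,\dots,x_k\in X_k)$ holds.
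\end{definition}

Thus each occurrence of a condition in a formula reads its own track, and we call repeated occurrences \emph{copies}. An arena may of course color several tracks identically. We write $X^{\wedge k}$ and $X^{\vee k}$ for the conjunction and the disjunction of $k$ copies of $X$.

The \emph{B\"uchi condition} $\Buchi\subseteq\{0,1\}^\omega$ asks for infinitely many $1$s. The \emph{parity condition} $\Par_d\subseteq\{0,\dots,d\}^\omega$ asks that the largest color seen infinitely often be even. It is a recoloring of a Boolean combination of copies of $\Buchi$.

\subsection{State of the art}

We use the following theorem throughout.

\begin{theorem}[B\"uchi and Landweber~\cite{BL}]
\label{thm:BL}
Every $\omega$-regular condition is FM determined.
\end{theorem}

Beyond $\omega$-regular conditions, combinations have mostly been studied case by case. Conjunctions of energy and parity conditions are FM determined~\cite{CD,CRR}. Infinite memory is needed for a conjunction of a mean-payoff and a parity condition~\cite{CHJ}, and for conjunctions of mean-payoff conditions~\cite{VCD}. Boolean combinations of mean-payoff conditions are undecidable~\cite{Velner}.

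\subsection{A motivating example}
\label{sec:example}

Let $E\subseteq\{-1,1\}^\omega$ be the energy condition: all partial sums are non-negative. Consider $E\leftrightarrow\Buchi$, with Player~2 writing the first track and Player~1 the second. She wins by writing $1$ until the sum becomes negative, and $0$ afterwards. An FM winning strategy would be a finite B\"uchi automaton for $E$. Hence this combination is not FM determined. Such translation games are a standard tool; see, e.g.,~\cite{Loeding}.

This reasoning depends on Player~1 being the winner. Let $G$ consist of the words $a^{n_0}ba^{n_1}b\cdots$ such that $\liminf_j n_j$ is finite and even. In the same game for $G\leftrightarrow\Par_d$, Player~2 wins with finite memory. He records the largest priority $i$ written during his current block, and takes $a^{2d+1-i}b$ as his next block. So these games do not reveal that $G$ is not $\omega$-regular. The main theorem has to handle all conditions of this kind.

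\section{Main theorem}
\label{sec:main}

\subsection{Finite-state reductions}

A \emph{Mealy machine} is a deterministic finite automaton that writes one letter for each letter it reads.

\begin{definition}
For $X\subseteq A^\omega$ and $Y\subseteq B^\omega$, we write $X\preceq_m Y$ if some Mealy machine $M$ with at most $m$ states satisfies $x\in X\iff M(x)\in Y$ for all $x\in A^\omega$. We write $X\preceq Y$ if this holds for some $m$.
\end{definition}

The same machine witnesses $\neg X\preceq_m\neg Y$. If $X\preceq Y$ and $Y$ is $\omega$-regular, then so is $X$. The next lemma is a form of Wadge's lemma. It is the only place where the main proof uses FM determinacy as a hypothesis.

\begin{lemma}
\label{lem:compare}
If $X\leftrightarrow Y$ is FM determined, then $X\preceq Y$ or $\neg Y\preceq X$.
\end{lemma}

\begin{proof}
Player~2 will write a track $x\in A^\omega$ and Player~1 a track $y\in B^\omega$. Only one player moves at each step, so we let each move fix two letters. Player~2 owns the vertices $(a,b,b')_2$ and Player~1 the vertices $(a,b,a')_1$, for $a,a'\in A$ and $b,b'\in B$. Both kinds have color $(a,b)$. The edges are all those of the forms
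\[(a,b,b')_2\to(a',b',a'')_1\qquad\text{and}\qquad(a,b,a')_1\to(a',b',b'')_2.\]
From $(x_0,y_0,y_1)_2$, Player~2 chooses $x_1x_2$, then Player~1 chooses $y_2y_3$, then Player~2 chooses $x_3x_4$, and so on. Each player chooses the letter of index $j$ knowing only letters of index at most $j$ on the other track.

Suppose that for every $x_0$ there are $y_0,y_1$ such that Player~1 has an FM winning strategy from $(x_0,y_0,y_1)_2$. A Mealy machine can read $x_0$, select $y_0,y_1$ and the strategy, and then simulate that strategy. This gives $X\preceq Y$.

Otherwise there is an $x_0$ such that, for all $y_0,y_1$, Player~2 has an FM winning strategy from $(x_0,y_0,y_1)_2$. A Mealy machine reading $y$ can write $x_0$, select the strategy once it has read $y_0y_1$, and then simulate it. Its output $x$ satisfies $x\in X\iff y\notin Y$. This gives $\neg Y\preceq X$.
\end{proof}

\subsection{Fooling sets}

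Fix $n\ge1$. The \emph{window} at position $h$ consists of the positions $h,\dots,h+n-1$. Let $J\subseteq\mathbb N$ be a set of positions with pairwise disjoint windows. For $x\in A^\omega$ and $u\in A^n$, let $x[J\gets u]$ be the result of overwriting each of these windows of $x$ by $u$.

\begin{definition}[Fooling set]
\label{def:fooling}
A \emph{fooling set of width $n$} for $X\subseteq A^\omega$ consists of an infinite set $H$ of positions with pairwise disjoint windows, and a finite family $(x_t,u_t)_{t\in F}$ in $X\times A^n$, such that:
\begin{itemize}
\item for each $t\in F$, the word $x_t$ carries $u_t$ in every window of $H$;
\item for distinct $s,t\in F$, either $s$ spoils $t$ or $t$ spoils $s$.
\end{itemize}
Here $s$ \emph{spoils} $t$ if $x_t[J\gets u_s]\notin X$ for \emph{every} infinite $J\subseteq H$. We write $f_X(n)$ for the largest size $|F|$ of such a family.
\end{definition}

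The words $u_t$ are pairwise distinct, so $f_X(n)\le|A|^n$. Quantifying over all infinite $J$ lets us discard windows, and this is what makes the notion stable under reductions.

\begin{lemma}
\label{lem:rules}
The following hold for every $n$.
\begin{enumerate}
\item If $X\preceq_m Y$, then $f_X(n)\le m^2f_Y(n)$.
\item $f_{X^{\wedge k}}(n)\ge f_X(n)^k$.
\item If $X=X_1\cup\dots\cup X_l$, then $f_X(n)\le f_{X_1}(n)+\dots+f_{X_l}(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ be the machine, and let $H$ and $(x_t,u_t)_{t\in F}$ be a fooling set for $X$. For $h\in H$, let $q_t(h)$ be the state of $M$ on input $x_t$ just before position $h$. Since $F$ is finite, the tuple $(q_t(h))_{t\in F}$ takes a constant value $(q_t)_{t\in F}$ on some infinite $H'\subseteq H$. On reading $u_t$ from $q_t$, the machine writes a word $v_t$ and reaches a state $q'_t$. Choose $F'\subseteq F$ with $|F'|\ge|F|/m^2$ on which $(q_t,q'_t)$ is constant.

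Let $y_t=M(x_t)$. Then $y_t\in Y$, and $y_t$ carries $v_t$ in every window of $H'$. For $s,t\in F'$, overwriting windows of $H'$ in $x_t$ by $u_s$ does not change the run of $M$ outside these windows. Therefore
\[M(x_t[J\gets u_s])=y_t[J\gets v_s]\qquad\text{for all }J\subseteq H'.\]
So spoiling is preserved, and $H'$ with $(y_t,v_t)_{t\in F'}$ is a fooling set for $Y$.

(2) Keep $H$ and take all $k$-tuples of members of a fooling set for $X$. Two distinct tuples differ on some track. There, one entry spoils the other, and this falsifies the conjunction.

(3) Assign each $t$ to some $i$ with $x_t\in X_i$. A word outside $X$ is outside $X_i$, so the members assigned to $i$ form a fooling set for $X_i$.
\end{proof}

Conditions such as $G$ from Sect.~\ref{sec:example} have large fooling sets. Part~(1) does not show this, because the machine may grow with the number of priorities. We compensate by increasing the width.

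\begin{lemma}
\label{lem:parity}
If $\neg\Par_{2e+1}\preceq W$, then $f_W(n)\ge e+1$ for some $n$.
\end{lemma}

\begin{proof}
Let $d=2e+1$, and let $S_{d+1}$ be the set of reachable states of the machine. For $i=d,\dots,0$, let $S_i$ be a bottom strongly connected component of the graph on $S_{i+1}$ formed by the transitions on letters at most $i$. Pick $q\in S_0$.

For each $i\le d$, reading $i$ from $q$ leads into $S_i$, and from there the machine can return to $q$ on letters at most $i$. So there is a loop at $q$ whose largest input letter is $i$. By repeating these loops we may assume that they all have the same length $n$. Let $\beta_i$ be the output of the $i$th loop, and let $\alpha$ be the output along a path from the initial state to $q$. Then
\[\alpha\beta_{i_0}\beta_{i_1}\cdots\in W\iff\limsup\nolimits_j i_j\text{ is odd}.\]
For $0\le t\le e$, put $x_t=\alpha(\beta_{2t}\beta_{2t+1})^\omega$ and $u_t=\beta_{2t}$. Let $H=\{|\alpha|+2jn\mid j\in\mathbb N\}$. Each $x_t$ is in $W$. If $s>t$, overwriting infinitely many windows of $x_t$ by $u_s$ makes the limit superior equal to $2s$. Hence $s$ spoils $t$.
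\end{proof}

\subsection{Capacity}

Lemma~\ref{lem:rules} bounds the fooling sets of a conjunction only from below. To get an upper bound too, we amortize.

\begin{definition}
The \emph{capacity} of $X\subseteq A^\omega$ at width $n$ is
$\kappa_X(n)=\sup_{k\ge1}f_{X^{\wedge k}}(n)^{1/k}$.
\end{definition}

We have $f_X(n)\le\kappa_X(n)\le|A|^n$. In particular, the capacity is finite.

\begin{lemma}
\label{lem:capacity}
The following hold for every $n$ and every $l\ge1$.
\begin{enumerate}
\item If $X\preceq_m Y$, then $\kappa_X(n)\le m^2\kappa_Y(n)$.
\item $\kappa_{X^{\wedge l}}(n)=\kappa_X(n)^l$.
\item $\kappa_X(n)\le\kappa_{X^{\vee l}}(n)\le l\,\kappa_X(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the argument $n$.

(1) Running $k$ machines in parallel gives $X^{\wedge k}\preceq_{m^k}Y^{\wedge k}$. By Lemma~\ref{lem:rules}(1), $f_{X^{\wedge k}}\le m^{2k}f_{Y^{\wedge k}}$. Take $k$th roots.

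(2) We have $(X^{\wedge l})^{\wedge k}=X^{\wedge lk}$. By Lemma~\ref{lem:rules}(2) and the definition of capacity,
\[(f_{X^{\wedge k}})^l\le f_{X^{\wedge lk}}\le\kappa_X^{lk}.\]
Take $k$th roots and then the supremum over $k$.

(3) Duplicating a track shows $X\preceq_1X^{\vee l}$, which gives the first inequality. By distributivity, $(X^{\vee l})^{\wedge k}$ is a union of $l^k$ conditions. Each of them selects one track in each of the $k$ groups and asks that all selected tracks be in $X$. So each reduces to $X^{\wedge k}$ with one state. Lemma~\ref{lem:rules}(1,3) gives $f_{(X^{\vee l})^{\wedge k}}\le l^kf_{X^{\wedge k}}$. Take $k$th roots.
\end{proof}

\subsection{Boolean closure forces $\omega$-regularity}

\begin{theorem}
\label{thm:main}
For every finite set $C$ and every $W\subseteq C^\omega$, the following are equivalent.
\begin{enumerate}
\item $W$ is $\omega$-regular.
\item Every Boolean combination of copies of $W$ and $\Buchi$ is FM determined.
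\item The condition $(W\wedge W)\leftrightarrow(W\vee W\vee W)$ is FM determined, and so is $W\leftrightarrow\Par_d$ for every $d$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
The essential implication is from (3) to (1). The winner of the five-copy game provides a machine that turns a conjunction into a disjunction, or a conjunction of three tracks into a conjunction of two. Either way, a power of the capacity of $W$ is bounded by a constant times a smaller power. The constant does not depend on the width, so the capacity is bounded. Hence only finitely many of the conditions $\neg\Par_d$ reduce to $W$. For large $d$, the game $W\leftrightarrow\Par_d$ must then yield a parity automaton for $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:BL} shows that (1) implies (2). Recoloring shows that (2) implies (3). Assume (3). By Lemma~\ref{lem:compare}, there is an $m$ such that
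\[W^{\wedge2}\preceq_m W^{\vee3}\qquad\text{or}\qquad(\neg W)^{\wedge3}\preceq_m W^{\wedge2}.\]
Fix any width $n$, and put $p=\kappa_W(n)$ and $q=\kappa_{\neg W}(n)$. Both are finite. We apply Lemma~\ref{lem:capacity}.

In the first case $p^2\le m^2\cdot3p$, so $p\le3m^2$.

In the second case $q^3\le m^2p^2$. Complementing the reduction gives $W^{\vee3}\preceq_m(\neg W)^{\vee2}$, and therefore $p\le m^2\cdot2q$. Hence
\[p^3\le8m^6q^3\le8m^8p^2,\]
so $p\le8m^8$.

Put $e=8m^8$. In both cases $f_W(n)\le\kappa_W(n)\le e$ for every $n$. By Lemma~\ref{lem:parity}, $\neg\Par_{2e+1}\not\preceq W$. Since $W\leftrightarrow\Par_{2e+1}$ is FM determined, Lemma~\ref{lem:compare} gives $W\preceq\Par_{2e+1}$. Thus $W$ is $\omega$-regular.
\end{proof}

\section{Applications}
\label{sec:app}

\head{Classes of conditions.} The question from the introduction has the following answer.

\begin{corollary}
\label{cor:class}
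Let $\mathcal W$ be a class of conditions over finite color sets that contains $\Buchi$ and is closed under complement, intersection and recoloring. All members of $\mathcal W$ are FM determined if and only if all of them are $\omega$-regular.
\end{corollary}

\begin{proof}
Let $W\in\mathcal W$. A copy of $W$ or $\Buchi$ reading one track is a recoloring by a projection. So $\mathcal W$ contains all the combinations in Theorem~\ref{thm:main}(2).
\end{proof}

The hypotheses of the preservation theorem of~\cite{LPR}, taken over all finite arenas, include Boolean closure and imply FM determinacy. Hence every class to which that theorem applies is $\omega$-regular as soon as it contains $\Buchi$ and is closed under recoloring.

\head{Specification logics.} In \emph{Church's game}, a formula over propositional variables defines a set of infinite sequences of valuations. In each round Player~2 sets the input variables and then Player~1 sets the output variables. Player~1 wins if the formula holds.

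\begin{corollary}
\label{cor:logic}
Let $\mathcal L$ be a logic that is closed under Boolean connectives and renaming of variables, and that can express ``$p$ holds infinitely often''. Suppose that, for every formula of $\mathcal L$ and every choice of input variables, some player has an FM winning strategy in Church's game. Then every formula of $\mathcal L$ defines an $\omega$-regular language.
\end{corollary}

\begin{proof}
Let $X$ and $Y$ be definable. Rename their variables apart, and make those of $X$ the inputs. An FM winning strategy for $X\leftrightarrow Y$ is a Mealy machine witnessing $X\preceq Y$ or $\neg Y\preceq X$. So the conclusion of Lemma~\ref{lem:compare} holds for definable conditions. For each $d$, the logic also defines an $\omega$-regular condition $Y$ with $\Par_d\preceq Y$, using one variable per priority. For definable $W$ we thus have $W\preceq Y$ or $\neg\Par_d\preceq W$. The proof of Theorem~\ref{thm:main} now applies.
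\end{proof}

No decidability or effectiveness is assumed here. Among the logics with Boolean connectives and renaming that extend LTL, MSO is therefore the most expressive one for which the B\"uchi--Landweber theorem holds.

\head{Classical objectives.} Energy, mean-payoff, total-payoff and average-energy conditions are not $\omega$-regular, already with weights in $\{-1,0,1\}$. So none of them belongs to an FM determined class as in Corollary~\ref{cor:class}. The same will be true of any non-regular objective introduced in the future, and Theorem~\ref{thm:main}(3) says where to find a combination that fails.

\section{Discussion of the requirements}
\label{sec:req}

\head{Finitely many colors.} A finite arena uses finitely many colors. For a condition over an infinite set $C$, Theorem~\ref{thm:main} therefore applies with (1) replaced by the statement that $W\cap A^\omega$ is $\omega$-regular for every finite $A\subseteq C$.

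\head{Negation.} Positive combinations do not force regularity. For $t\in[0,1]$, consider the discounted-sum condition $W_t=\{x\in\{0,1\}^\omega\mid\sum_i x_i2^{-i-1}\ge t\}$.

\begin{proposition}
For all but countably many $t$, the condition $W_t$ is not $\omega$-regular, and every Boolean combination of $\omega$-regular conditions and copies of $W_t$ in which these copies occur only positively is FM determined.
\end{proposition}

\begin{proof}
The sets $W_t$ are pairwise distinct, so only countably many are $\omega$-regular. They include those with $t$ dyadic. Fix a formula, the $\omega$-regular conditions, an arena and a vertex. There are countably many such choices, so it suffices to exclude one value of $t$ for each.

Let $t^*$ be the supremum of the dyadic $s\in[0,1]$ for which Player~1 wins, with $\sup\emptyset=0$. If $t<t^*$, she has an FM winning strategy for some dyadic $s>t$. It also wins for $t$, because $W_s\subseteq W_t$. If $t>t^*$, Player~2 has an FM winning strategy for some dyadic $s\in(t^*,t)$, and it also wins for $t$.
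\end{proof}

\head{B\"uchi conditions.} Copies of $W$ alone do not force regularity either. The example uses the axiom of choice.

\begin{proposition}
There is a non-regular $W\subseteq\{0,1\}^\omega$ such that every Boolean combination of copies of $W$ is FM determined.
\end{proposition}

\begin{proof}
Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For a sequence $x$ over a finite set, let $x^{\mathcal U}$ be the sequence whose $i$th letter is the unique $a$ with $\{j\mid x_{j+i}=a\}\in\mathcal U$. This operation commutes with letter-to-letter maps. Every prefix of $x^{\mathcal U}$ occurs infinitely often as a factor of $x$. Let $W=\{x\mid x^{\mathcal U}\in\Buchi\}$.

The conditions $W$ and $\Buchi$ contain the same ultimately periodic words. They differ on the word $x$ that has $1$s exactly at the square positions, since $x^{\mathcal U}$ has at most one $1$. An $\omega$-regular language is determined by its ultimately periodic words, so $W$ is not $\omega$-regular.

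Given $\varphi$, an arena and a vertex, let $\sigma$ be an FM winning strategy for one of the players in the game $\varphi(\Buchi,\dots,\Buchi)$. Consider the finite graph of pairs of a vertex and a memory state that are reachable under $\sigma$. By prefix-independence, every infinite path of this graph is won by that player. If $\pi$ is such a path, then so is $\pi^{\mathcal U}$. The outcome of $\pi$ for $\varphi(W,\dots,W)$ is the outcome of $\pi^{\mathcal U}$ for $\varphi(\Buchi,\dots,\Buchi)$. Hence $\sigma$ also wins the game $\varphi(W,\dots,W)$.
\end{proof}

\head{Several copies.} One copy of $W$ is not enough, by Theorem~\ref{thm:one} below. We do not know whether two, three or four copies suffice for arbitrary $W$.

\head{What is not covered.} Our results do not characterize FM determinacy of an individual condition. Nor do they classify the FM determined classes that are closed under conjunction only, such as the class generated by energy and parity conditions.

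\section{Specific results for conditions with a neutral color}
\label{sec:neutral}

A color $\varepsilon$ is \emph{neutral} for $W$ if membership in $W$ depends only on the finite or infinite word that remains after erasing every $\varepsilon$. The weight $0$ in an energy condition is an example. With a neutral color the players can write in turns, and the picture becomes exact.

\subsection{Two non-regular conditions are too many}

The two conditions in the next theorem may be equal or unrelated.

\begin{theorem}
\label{thm:two}
Let $W_1\subseteq C_1^\omega$ and $W_2\subseteq C_2^\omega$ each have a neutral color. If
\[\neg\Buchi\vee\bigl(\Buchi\wedge(W_1\leftrightarrow W_2)\bigr)\]
is FM determined, then $W_1$ or $W_2$ is $\omega$-regular.
\end{theorem}

\begin{proof}
We describe an arena in which the players alternate phases, starting with Player~2. A phase begins at a vertex that is neutral on both the $W_1$-track and the $W_2$-track. In a phase of Player~2, he then writes a non-empty word on the $W_1$-track, using one vertex per letter of $C_1$, while the $W_2$-track stays neutral. He decides when to end the phase. The phases of Player~1 are symmetric. The first copy of $\Buchi$ sees $1$ at the vertices of Player~1, and the second copy at those of Player~2.

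A player who never ends a phase loses. Otherwise the players write words $u_1,v_1,u_2,v_2,\dots$ in turn. By neutrality, Player~1 wins iff
\[u_1u_2\cdots\in W_1\iff v_1v_2\cdots\in W_2.\]

Suppose that Player~1 has an FM winning strategy. For $u\in C_1^+$, let $\tau(u)$ be the map induced on her memory states by the vertices that spell $u$. Then $\tau$ is a morphism to a finite semigroup. Her replies $v_i$ are finite, and they depend only on the sequence $(\tau(u_i))_i$. Hence so does the membership of $u_1u_2\cdots$ in $W_1$.

Each $\omega$-regular set $\tau^{-1}(g)\,(\tau^{-1}(g'))^\omega$ is thus contained in $W_1$ or disjoint from it. As in B\"uchi's complementation argument~\cite{Buchi}, Ramsey's theorem shows that these finitely many sets cover $C_1^\omega$. So $W_1$ is $\omega$-regular. If Player~2 has an FM winning strategy, the symmetric argument shows that $W_2$ is $\omega$-regular.
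\end{proof}

\subsection{One non-regular condition is possible}

\begin{theorem}
\label{thm:one}
There is a non-regular, prefix-independent $\boldsymbol\Sigma^0_3$ condition over $\{0,1,\varepsilon\}$, with $\varepsilon$ neutral, such that every Boolean combination of one copy of it with $\omega$-regular conditions is FM determined.
\end{theorem}

We construct a set $W\subseteq\{0,1\}^\omega$. The condition itself contains the sequences that become a word of $W$ once $\varepsilon$ is erased. The set $W$ is defined in stages. Each stage settles one game and leaves $W$ undefined on a smaller set of words.

A \emph{test} consists of a finite set $D$, an arena $O$ over $\{0,1,\varepsilon\}\times D$, and a map $r\colon2^D\times\{0,1\}\to\{1,2\}$. The \emph{word} of a play is its first track with $\varepsilon$ erased, and may be finite. Given $W$, the play is won by Player~$r(\Delta,c)$. Here $\Delta$ is the set of colors of $D$ seen infinitely often, and $c$ is $1$ if the word is in $W$ and $0$ otherwise. Every game in Theorem~\ref{thm:one} becomes a test after a product with deterministic Muller automata, and FM strategies transfer back from the product. Up to renaming there are countably many tests.

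Call $U\subseteq\{0,1\}^L$ \emph{synchronizing} if $L$ divides $j$ whenever a word and its suffix from position $j$ both lie in $U^\omega$. Put $T(U)=\{0,1\}^*U^\omega$. If $U$ is synchronizing, a word of $T(U)$ factorizes into blocks from $U$ in only one way, up to a finite prefix.

An \emph{approximation} is a pair $(U,R)$, where $U$ is synchronizing, $|U|\ge2$, and $R\subseteq\{0,1\}^\omega$ is $\omega$-regular and prefix-independent. A set $W$ \emph{fits} $(U,R)$ if it is prefix-independent and agrees with $R$ outside $T(U)$. An approximation $(U',R')$ \emph{refines} $(U,R)$ if $T(U')\subseteq T(U)$ and $R'$ fits $(U,R)$.

\begin{lemma}
\label{lem:stage}
Let $(U,R)$ be an approximation, let $u_0,u_1\in U$ be distinct, and let $b\in\{0,1\}$. For every test there is a refinement $(U',R')$ such that:
\begin{itemize}
\item $u_1^\omega\notin T(U')$, and $u_1^\omega\in R'$ iff $b=1$;
\item for every $W$ that fits $(U',R')$, from each vertex of the test some player has an FM winning strategy.
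\end{itemize}
\end{lemma}

\begin{proof}
Take the product of $O$ with deterministic Muller automata, keeping only reachable automaton states. We may then assume that the set of vertices a play visits infinitely often determines whether its word is in $R$, and whether it is in $T(U)$. By prefix-independence this holds from every vertex. A \emph{subarena} is a non-empty set $S$ of vertices in which every vertex has a successor. Playing in $S$ means that both players must stay in $S$.

\head{Choosing the blocks.} Let $L$ be the length of the words of $U$. For a large $k$, put
\[K_0=u_0u_0u_1\{u_0u_1,\,u_1u_1\}^k,\qquad L'=(2k+3)L.\]
In a concatenation of words of $K_0$, viewed as a sequence of words of $U$, the pair $u_0u_0$ occurs exactly at the starts of the words of $K_0$. Since $U$ is synchronizing, so is every subset of $K_0$. For the same reason $u_1^\omega\notin T(K_0)$.

A \emph{round} is a path $v_0\cdots v_j$ that is as short as possible subject to $v_0,\dots,v_{j-1}$ carrying $L'$ letters other than $\varepsilon$. These letters form its \emph{block}. Its \emph{summary} is the pair of $v_j$ and the set of $D$-colors of $v_0,\dots,v_{j-1}$.

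For $K\subseteq K_0$, let $\pow(K)$ be the set of tuples $(S,i,v,Z)$, with $Z$ a set of summaries, for which Player~$i$ can ensure the following when playing in $S$ from $v$:
\begin{quote}
either the first round is completed, with block in $K$ and summary in $Z$; or it is never completed, and $r(\Delta,0)=i$.
\end{quote}
This objective is $\omega$-regular, so if he can ensure it, he can do so with finite memory. The map $\pow$ is monotone. The number $h$ of possible tuples does not depend on $k$.

Let $I=(\{1,2\}\times2^D)\cup\{*\}$. Choose $k$ so that $K_0$ has a subset of size $2|I|^{h+1}$. Split this subset into $|I|$ equal parts. If $\pow$ is strictly smaller on some part, replace the subset by that part and repeat. At most $h$ replacements occur. We obtain a set $K\subseteq K_0$ with a partition $(K_\iota)_{\iota\in I}$ such that
\begin{equation}
\label{eq:stable}
|K_\iota|\ge2\quad\text{and}\quad\pow(K_\iota)=\pow(K)\qquad\text{for all }\iota\in I.
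\end{equation}

\head{The refinement.} Put $U'=K_*$. We define $R'$ through its characteristic function.
\begin{itemize}
\item Outside $T(U)$ it agrees with $R$.
\item On $T(U)\setminus T(K)$ it has the constant value $b$.
\item Let $x\in T(K)$, and suppose that for some player $i$ all but finitely many blocks of $x$ lie in classes $K_{(i,E)}$ with $E\subseteq D$. Let $E_\infty$ be the union of the sets $E$ whose class occurs infinitely often. The value of $x$ is the least $c$ with $r(E_\infty,c)=i$, if there is one.
\item In all remaining cases the value is $0$.
\end{itemize}
This is well defined because $K$ is synchronizing. The set $R'$ is $\omega$-regular and prefix-independent. So $(U',R')$ is a refinement, and it satisfies the first claim.

\head{Determinacy.} Let $W$ fit $(U',R')$. We show by induction on $|S|$ that, from every vertex of every subarena $S$, some player has an FM winning strategy in $S$. Recall that the \emph{attractor} of Player~$i$ to a vertex is the set from which he can force a visit to it. He can do so without memory. The complement of the attractor is empty or a subarena, and he cannot leave it.

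It suffices to find one vertex $v$ from which some Player~$i$ has an FM winning strategy in $S$. Indeed, he then wins from his whole attractor to $v$, and the induction hypothesis applies to the complement. The opponent's winning strategies there remain winning in $S$. Those of Player~$i$ do too, if he switches strategy whenever the play enters the attractor.

Consider the plays in $S$ that visit every vertex of $S$ infinitely often and whose word is not in $T(K)$. They all have the same $\Delta$. They also have the same $c$: either none of their words is in $T(U)$ and $c$ is given by $R$, or all are and $c=b$. Hence they are all won by the same player $P$. If there is no such play, choose $P$ arbitrarily. Let $Q$ be the opponent of $P$.

\smallskip\noindent\emph{Step 1.} For $w\in S$, apply the induction hypothesis to the complement in $S$ of the attractor of $P$ to $w$. If $Q$ wins from some vertex there, he wins in $S$ and we are done. Otherwise $P$ has, from every vertex of $S$, an FM strategy $\sigma_w$ under which each play visits $w$ or is won by $P$. Assume from now on that this holds for all $w\in S$.

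\smallskip\noindent\emph{Step 2.} Consider an auxiliary game in $S$, with plays cut into consecutive rounds. Player~$Q$ wins it iff:
\begin{itemize}
\item every completed round has its block in $K$; and
\item $r(\Delta,c)=Q$ for some $c\in\{0,1\}$ if the word is infinite, and for $c=0$ if it is finite.
\end{itemize}
This game is $\omega$-regular. Suppose that $Q$ wins it from some vertex $v$, with an FM strategy $\tau$. We show that he then wins the test in $S$ from $v$.

He maintains a virtual history, consistent with $\tau$, whose rounds have the same summaries as the real rounds. At the start of a real round, at a vertex $v'$, let $Z$ be the set of summaries of the rounds that can extend the virtual history consistently with $\tau$. Since $\tau$ is winning, $(S,Q,v',Z)\in\pow(K)$. Let $E$ be the set of colors in the previous summary, with $E=\emptyset$ in the first round. By~\eqref{eq:stable}, the same tuple is in $\pow(K_{(Q,E)})$, and he plays a corresponding FM strategy. When the round is completed, he extends the virtual history by a round with the same summary. Of the virtual history he needs only the memory state of $\tau$, so the whole strategy is FM.

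If some real round is never completed, then $c=0$ and $r(\Delta,0)=Q$, so he wins. Otherwise the real and virtual plays have the same $\Delta$, and $r(\Delta,c')=Q$ for some $c'$. All blocks of the real word $x$ lie in classes $K_{(Q,E)}$, and $E_\infty=\Delta$. In particular $x\notin T(U')$, so $W$ agrees with $R'$ on $x$. By the definition of $R'$, Player~$Q$ wins.

\smallskip\noindent\emph{Step 3.} In the remaining case, $P$ wins the auxiliary game from every vertex of $S$, with an FM strategy $\sigma$. Every play under $\sigma$ either completes a round whose block is not in $K$, or is won by $P$ in the test whatever $W$ is. Let $P$ cycle through the following tasks, separated by one arbitrary step in $S$.
\begin{itemize}
\item For each $w\in S$: follow $\sigma_w$ until $w$ is visited.
\item For each residue $\rho$ modulo $L'$, provided that some $w_0\in S$ carries a letter other than $\varepsilon$: first visit $w_0$ repeatedly using $\sigma_{w_0}$, stopping as soon as the number of letters written is congruent to $\rho$. Then follow $\sigma$ until a round is completed whose block is not in $K$.
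\end{itemize}
This is an FM strategy. If some task lasts forever, then from some point on $P$ follows a single $\sigma_w$ or $\sigma$ without reaching its goal. She then wins by prefix-independence. Otherwise every vertex of $S$ is visited infinitely often. Moreover the word is finite, or for every $\rho$ it has infinitely many blocks outside $K$ that start at positions congruent to $\rho$. In both cases it is not in $T(K)$. So $P$ wins, by the choice of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Enumerate the tests, and the $\omega$-regular subsets of $\{0,1\}^\omega$. Start from $(U_0,R_0)=(\{0,1\},\emptyset)$. Obtain $(U_{s+1},R_{s+1})$ from $(U_s,R_s)$ by applying Lemma~\ref{lem:stage} to the $s$th test. Choose $b$ so that $R_{s+1}$ disagrees with the $s$th $\omega$-regular set on the word $u_1^\omega$ of that stage. Put
\[W=\bigcup_s\bigl(R_s\setminus T(U_s)\bigr).\]
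This is a countable union of prefix-independent $\omega$-regular sets, so it is prefix-independent and in $\boldsymbol\Sigma^0_3$. The same holds for the associated condition over $\{0,1,\varepsilon\}$. Each approximation refines the previous ones, so $W$ fits all of them. Hence $W$ differs from every $\omega$-regular set, and every test is FM determined.
\end{proof}

\end{document}
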